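\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{result}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oH}{\overline H}
\newcommand{\oU}{\overline U}

\begin{document}

\begin{frontmatter}

\title{Sharp Exponents in the Homogenization of Viscous Hamilton--Jacobi Equations with $u/\epsilon$-Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $u^\epsilon_t+H(x/\epsilon,u^\epsilon/\epsilon,Du^\epsilon)=\epsilon\Delta u^\epsilon$ homogenizes for every periodic Lipschitz Hamiltonian, with no smallness, sign, convexity or coercivity assumption. The error is $O(\epsilon^{1/3})$ in every dimension, $O(\epsilon^{2/5})$ in dimension one, and $O(\epsilon^{1/2})$ when the effective Hamiltonian does not vanish. None of these three exponents can be increased. We also solve the cell problem at every slope where the effective Hamiltonian is nonzero.
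\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Setting of the problem}

Let $N\ge1$, $\epsilon>0$, and let $u_0:\R^N\to\R$ be Lipschitz continuous. We are concerned with the limit as $\epsilon\to0$ of the solution of
\begin{equation}\label{HJ}
\begin{cases}
u_t^\epsilon+H\left(\dfrac{x}{\epsilon},\dfrac{u^\epsilon}{\epsilon},Du^\epsilon\right)=\epsilon\Delta u^\epsilon&\text{in }\R^N\times(0,\infty),\\[2mm]
u^\epsilon(x,0)=u_0(x)&\text{on }\R^N.
\end{cases}
\end{equation}
Only two conditions are placed on $H:\R^N\times\R\times\R^N\to\R$.
\begin{itemize}
\item[(H1).] \textbf{Regularity.} $H$ is locally Lipschitz, and for some $\gamma\ge1$ we have $|H(y,s,0)|\le\gamma$ and, almost everywhere,
\[
|D_yH(y,s,p)|\le\gamma(1+|p|),\qquad|\partial_sH(y,s,p)|\le\gamma,\qquad|D_pH(y,s,p)|\le\gamma.
\]
\item[(H2).] \textbf{Periodicity.} $H(y+k,s+m,p)=H(y,s,p)$ for $(k,m)\in\Z^N\times\Z$.
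\end{itemize}

Periodic homogenization of first-order Hamilton--Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{Evans}, and Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\epsilon^{1/3})$. Coercive first-order equations with $u^\epsilon/\epsilon$-dependence were homogenized by Imbert and Monneau \cite{IM} and Barles \cite{Barles}. For these, Achdou and Patrizi \cite{AP} proved the rate $O(\epsilon^{1/3})$, and Mitake, Ni and Tran \cite{MNT} found the optimal rate in the convex case. For viscous equations without $u^\epsilon/\epsilon$-dependence, the optimal rate is $O(\epsilon^{1/2})$ by Qian, Sprekeler, Tran and Yu \cite{QSTY}; see Liu, Tran and Yu \cite{LTY} for quadratic Hamiltonians.

Less is known when viscosity and $u^\epsilon/\epsilon$-dependence are both present. Pulsating waves were studied by Namah and Roquejoffre \cite{NR}, and their pinning by Dirr and Yip \cite{DY}. Cesaroni, Dirr and Novaga \cite{CDN} homogenized \eqref{HJ} when $H=H(s)$ has a strict sign. The closest work to ours is that of Jin \cite{Jin}, who proves convergence, without a rate, for
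\begin{equation}\label{pert}
H(y,s,p)=F(s,p)+\eta W(y,s,p).
\end{equation}
There $F$ and $W$ are of class $C^{3,\alpha}$, $F$ is positive, $F(s,\rho p)/\rho$ decreases in $\rho$ to a limit independent of $s$, and $|\eta|$ is small depending on $\operatorname{Lip}(u_0)$. The proof solves the cell problem
\begin{equation}\label{cell}
c\chi_z+H(y,\chi,D_y\chi+p\chi_z)=\Delta_y\chi+2p\cdot D^2_{yz}\chi+|p|^2\chi_{zz}
\end{equation}
by perturbation. Under (H1)--(H2) alone, \cite{Jin} shows that solutions with linear data have an asymptotic speed, and leaves the solvability of \eqref{cell} open.

We treat the whole class (H1)--(H2) and determine the sharp exponent of convergence in each dimension. The main obstacle is \emph{pinning}, that is, the vanishing of the asymptotic speed. At a pinned slope there may be no corrector, and pinning makes the rate $O(\epsilon^{1/2})$ of \cite{QSTY} false for \eqref{HJ} in general.

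\subsection{Main results}

The effective Hamiltonian is $\oH(p)=-c(p)$, where $c(p)$ is the asymptotic speed of the solution with datum $p\cdot x$; see Proposition~\ref{speed}. We denote by $u$ the viscosity solution of
\begin{equation}\label{eff}
u_t+\oH(Du)=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
and we set
\[
\alpha_1:=\frac25,\qquad\alpha_N:=\frac13\quad\text{for }N\ge2.
\]

\begin{result}[Homogenization in the general case]\label{T1}
Assume \textup{(H1)--(H2)} and $\operatorname{Lip}(u_0)\le L$. Then $\oH$ is Lipschitz continuous on $\R^N$, and there is $C=C(N,\gamma,L)$ such that
\[
|u^\epsilon(x,t)-u(x,t)|\le C\big(\epsilon+\epsilon^{\alpha_N}t^{1-\alpha_N}\big)
\qquad\text{for all }\epsilon>0,\ x\in\R^N,\ t\ge0.
\]
\end{result}

In particular, \eqref{pert} homogenizes for every $\eta\in\R$, and the structural conditions on $F$ are not needed. Our second result concerns \eqref{cell}; correctors are defined in Definition~\ref{defcor}.

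\begin{result}[Correctors and homogenization in the non-pinned case]\label{T2}
Assume \textup{(H1)--(H2)}.
\begin{itemize}
\item[\textup{(i)}] If $\oH(p)\ne0$, there is a corrector associated with $p$, unique up to translations in $z$. It is of class $C^1$ and satisfies $\chi_z>0$. If $H\in C^2$, it is a $C^2$ solution of \eqref{cell} with $c=-\oH(p)$.
\item[\textup{(ii)}] If $\operatorname{Lip}(u_0)\le L$ and $|\oH|\ge\nu>0$ on $\overline{B_L(0)}$, then
\[
|u^\epsilon(x,t)-u(x,t)|\le C\big(\epsilon+\sqrt{\epsilon t}\,\big),\qquad C=C(N,\gamma,L,\nu).
\]
\end{itemize}
\end{result}

The hypothesis of (ii) holds in the perturbative regime of \cite[Section 3]{Jin}, and also whenever $H>0$ (Remark~\ref{positive}). Example~\ref{easy} shows that (i) can fail when $\oH(p)=0$ and that the exponent in (ii) is sharp. The exponents in Theorem~\ref{T1} are sharp as well.

\begin{result}[Optimality of the exponents]\label{T3}
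For every $N\ge1$ there are a globally Lipschitz $H$ satisfying \textup{(H1)--(H2)}, a datum $u_0\in W^{1,\infty}(\R^N)$ and $C>0$ such that, for all sufficiently small $\epsilon>0$,
\[
u^\epsilon(0,1)-u(0,1)\ge\frac{\epsilon^{\alpha_N}}{C|\log\epsilon|^2}.
\]
If $N\ge2$, one can take $H$ independent of $y$.
\end{result}

For $N=1$ the logarithm disappears if $H$ may depend on $\epsilon$ with $\gamma$ fixed (Remark~\ref{nolog}). We do not determine the exact logarithmic correction for a fixed $H$, nor whether a fixed smooth $H$ has a better rate in the pinned case.

Section~2 proves the rate $\epsilon^{1/3}$ without correctors, from a localized comparison principle and a doubling lemma. The same lemma gives the rate $\epsilon^{1/2}$ in Section~3, where Theorem~\ref{T2} is proved, and the rate $\epsilon^{2/5}$ in Section~4. Section~5 contains the examples. Three auxiliary lemmas are proved in the appendices.

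\section{Homogenization for the general case}

We assume (H1)--(H2) from now on. Unless stated otherwise, $C$ denotes a constant depending only on $N,\gamma,L$.

\subsection{The rescaled equation}

The function $U(y,t)=\epsilon^{-1}u^\epsilon(\epsilon y,\epsilon t)$ has an $L$-Lipschitz datum $U_0$ and solves
\begin{equation}\label{E}
U_t+H(y,U,DU)=\Delta U.
\end{equation}
All solutions, subsolutions and supersolutions below grow at most linearly in $y$, locally uniformly in $t$. A solution on $\R^N\times\R$ is called entire. We use the following standard facts; see \cite[Proposition A.1]{Jin} for comparison and \cite{Lieberman} for the parabolic theory.

\begin{itemize}
\item[(P1).] The Cauchy problem for \eqref{E} with Lipschitz data is well posed, and continuous viscosity sub- and supersolutions satisfy the comparison principle. The equation is invariant under $U\mapsto U(\cdot+k,\cdot+\tau)+m$ for $(k,m)\in\Z^{N+1}$, $\tau\in\R$. Barriers built from a mollification of $U_0$ give $|U(y,t)-U_0(y)|\le C(1+t)$.

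\item[(P2).] Solutions are classical for $t>0$. If $|p|\le L$ and $U-p\cdot y$ has oscillation at most $M$ on $B_2(y_0)\times(t_0-2,t_0]$, then $DU$, $D^2U$, $U_t$ have H\"older norms on $B_1(y_0)\times(t_0-1,t_0]$ bounded in terms of $N,\gamma,L,M$. This follows from the interior $W^{2,1}_q$ and Schauder estimates.

\item[(P3).] The difference $w$ of two solutions satisfies an equation
\begin{equation}\label{lin}
w_t-\Delta w+b\cdot Dw+b_0w=g,\qquad|b|,|b_0|\le\gamma,
\end{equation}
with $g=0$. If $w\ge0$ solves \eqref{lin} in $B_{r+1}(y)\times(t-T-2,t]$, where $r>0$ and $T\ge0$, then the Harnack inequality holds:
\begin{equation}\label{Har}
\sup_{B_r(y)\times[t-T-1,t-1]}w\le C(N,\gamma,r,T)\big(w(y,t)+\|g\|_\infty\big).
\end{equation}
If $w\ge0$ is entire and $g=0$, iteration gives
\begin{equation}\label{chain}
w(y',t-\tau)\le e^{C\tau}w(y,t)\qquad\text{for }\tau\ge1,\ |y'-y|\le\tau.
\end{equation}
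\end{itemize}

Set $\Lambda:=N+1+2\gamma$. The next lemma, proved in Appendix~A, says that information travels with speed at most $\Lambda$, up to exponentially small errors.

\begin{lemma}[\textbf{Localized comparison}]\label{loc}
If $U,V$ solve \eqref{E} for $t\ge t_0$, then for all $y\in\R^N$ and $\tau\ge0$,
\[
(U-V)(y,t_0+\tau)\le e^{\Lambda\tau+1}\sup_{\xi\in\R^N}e^{-|\xi|}(U-V)_+(y+\xi,t_0).
\]
\end{lemma}

\subsection{The effective Hamiltonian}

Let $U^{p,a}$ be the solution of \eqref{E} with datum $p\cdot y+a$. For fixed $p$, estimate \eqref{plane} below is \cite[Theorem 6]{Jin}. We include a proof because we need it uniformly in $p$.

\begin{proposition}\label{speed}
There is a $\Lambda$-Lipschitz function $c:\R^N\to\R$ such that, for every $L$,
\begin{equation}\label{plane}
|U^{p,a}(y,t)-p\cdot y-a-c(p)t|\le C\qquad\text{for }|p|\le L,\ a\in\R,\ y\in\R^N,\ t\ge0.
\end{equation}
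\end{proposition}

\begin{proof}
By comparison with integer shifts, it suffices to take $a=0$. Let $w=U^{p,0}-p\cdot y$, let $M(t)$ and $m(t)$ be the supremum and infimum of $w(\cdot,t)$, and put $O=M-m$. For $k\in\Z^N$, comparison gives
\[
\lfloor p\cdot k\rfloor\le U^{p,0}(y+k,t)-U^{p,0}(y,t)\le\lceil p\cdot k\rceil,
\]
so $|w(y+k,t)-w(y,t)|\le1$. Moreover $w$ solves \eqref{lin} with $b_0=0$ and $|g|\le G:=\gamma(1+L)$. Hence $M(t)+2G-w$ and $w-m(t)+2G$ are nonnegative on $\R^N\times[t,t+2]$. Applying \eqref{Har} to them with $r=\sqrt N$ and $T=0$, we find
\begin{align*}
M(t)-m(t+1)&\le C_0\big(M(t)-M(t+2)\big)+C,\\
M(t+1)-m(t)&\le C_0\big(m(t+2)-m(t)\big)+C,
\end{align*}
with $C_0\ge1$. Adding gives $O(t+2)\le(1-C_0^{-1})O(t)+C$. Thus $O\le C$.

By comparison, $\lceil M\rceil$ is subadditive and $\lfloor m\rfloor$ is superadditive. By Fekete's lemma and the bound on $O$, they have a common growth rate $c(p)$, and $\lfloor m(t)\rfloor\le c(p)t\le\lceil M(t)\rceil$. This proves \eqref{plane}.

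Let $\delta=|p-q|>0$. Lemma~\ref{loc} gives
\[
U^{p,0}(0,t)-U^{q,\Lambda\delta t}(0,t)\le e^{\Lambda t+1}\sup_{r\ge0}e^{-r}\delta(r-\Lambda t)_+=\delta.
\]
Dividing by $t$ and letting $t\to\infty$, we get $c(p)-c(q)\le\Lambda\delta$.
\end{proof}

Put $\oH=-c$ and $\oU(y,t)=\epsilon^{-1}u(\epsilon y,\epsilon t)$. Then $\oU_t=c(D\oU)$ and $|\oU-U_0|\le Ct$. Comparing $\oU$ with affine solutions in the cone of dependence \cite{CL83}, we have
\begin{equation}\label{cone}
\oU(x,t)\ge\min_{|x'-x|\le\Lambda\tau}\big\{\oU(x',t-\tau)+p\cdot(x-x')\big\}+c(p)\tau
\qquad(p\in\R^N,\ 0\le\tau\le t).
\end{equation}

\subsection{Homogenization for the general case}

The estimates in Theorems~\ref{T1} and \ref{T2} have the form $|U-\oU|\le C(1+t^{1-\alpha})$. It is enough to bound $U-\oU$ from above. Indeed, $-U$ solves \eqref{E} with the Hamiltonian $-H(y,-s,-p)$, whose speed is $-c(-p)$, and this change preserves all hypotheses.

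Each of the three upper bounds comes from the following lemma, proved in Appendix~B. It is modelled on the error analysis of monotone schemes \cite{CL84}. The idea of letting the doubling variable select the slope of the corrector is from \cite{CDI}.

\begin{lemma}[\textbf{Doubling lemma}]\label{dbl}
Let $K,R\ge1$ and $\sigma>0$. Let $\Psi:\R^N\to\R$ be convex with $\Psi(0)=0$ and $\Psi(h)\ge L|h|-KR$, and choose $P(h)\in\partial\Psi(h)$ for each $h$. For $p$ in the range of $P$, let $Z_p$ be a function on $\R^N\times[0,\infty)$ with $|Z_p-U|\le KR$. Put
\[
E_h(r):=\sup_{|h'-h|\le r}\Big(\|Z_{P(h')}-Z_{P(h)}\|_\infty+r|P(h')-P(h)|\Big).
\]
Suppose that for each $h$ there is $\tau\in[1,R]$ such that, with $p=P(h)$ and for all $y\in\R^N$, $t\ge\tau$, $s\in\R$, the inequality
\begin{equation}\label{hyp}
Z_p(y+\xi,t-\tau)\le s+p\cdot\xi+E_h(\Lambda\tau+|\xi|)\qquad\text{for all }\xi\in\R^N
\end{equation}
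implies
\begin{equation}\label{con}
Z_p(y,t)\le s+(c(p)+\sigma)\tau.
\end{equation}
Then $U-\oU\le CKR+\sigma t$ on $\R^N\times[0,\infty)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1} for $N\ge2$]
For $R\ge1$, take
\begin{equation}\label{huber}
\Psi(h)=\max_{|p|\le L}\Big(p\cdot h-\frac R2|p|^2\Big)\ge L|h|-\frac{L^2}2R.
\end{equation}
Then $P(h)$ is the projection of $h/R$ onto $\overline{B_L(0)}$, so $|P(h')-P(h)|\le|h'-h|/R$. Let $Z_p=U$ and $\tau=\sqrt R$. Since $E_h(r)\le r^2/R$, \eqref{hyp} gives
\[
U(y+\xi,t-\tau)\le s+p\cdot\xi+8\Lambda^2+2(|\xi|-\Lambda\tau)_+^2.
\]
With $a=s-p\cdot y+8\Lambda^2$, Lemma~\ref{loc} and \eqref{plane} yield
\[
U(y,t)\le U^{p,a}(y,\tau)+2e\sup_{r\ge0}r^2e^{-r}\le s+c(p)\tau+C.
\]
Thus \eqref{con} holds with $\sigma=C/\sqrt R$, and $U-\oU\le C(R+t/\sqrt R)$. Choose $R=1+t^{2/3}$.
\end{proof}

\section{Homogenization for the non-pinned case}

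\subsection{Construction of a corrector}

\begin{definition}\label{defcor}
A corrector associated with $p$ is a continuous function $\chi(y,z)$ on $\R^N\times\R$, strictly increasing in $z$, such that $\chi-z$ is $\Z^{N+1}$-periodic and, for some $c\in\R$, all the functions $\chi(y,p\cdot y+ct+s)$, $s\in\R$, are entire solutions of \eqref{E}.
\end{definition}

For $\chi\in C^2$ the last condition is exactly \eqref{cell}. Comparison and \eqref{plane} force $c=c(p)$.

Let $|p|\le L$. By \eqref{plane} and (P2), a subsequence of $U^{p,0}(y,t+i)-\lfloor c(p)i\rfloor$ converges as $i\to\infty$ to an entire solution $V$ with
\begin{equation}\label{entire}
|V-p\cdot y-c(p)t|+|DV|+|V_t|\le C.
\end{equation}

\begin{remark}\label{positive}
If $H>0$, then \eqref{entire} gives $V_t-\Delta V\le-\nu$ for some $\nu>0$ independent of $p\in\overline{B_L(0)}$. By the maximum principle, $\oH\ge\nu$ on this ball.
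\end{remark}

When $c(p)\neq0$, the solution $V$ automatically has the structure of a corrector. We show this by sliding in time, as Berestycki and Hamel \cite{BH} do for transition fronts.

\begin{proposition}\label{liouville}
Let $c=c(p)\ne0$, and let $V$ be an entire solution with $V-p\cdot y-ct$ bounded. Then $\chi(y,z):=V(y,(z-p\cdot y)/c)$ is a corrector of class $C^1$. If $|c|\ge\nu$, then $\chi_z\ge1/C(N,\gamma,\nu)$.
\end{proposition}

\begin{proof}
By (P2), $\chi\in C^1$, and both $\chi-z$ and $\chi_z$ are bounded. Fix $(k,m)\in\Z^{N+1}$ and put
\[
w_\theta(y,z)=\chi(y+k,z+m+\theta)-m-\chi(y,z).
\]
In the variables $(y,t)$, where $z=p\cdot y+ct$, this is a difference of two entire solutions. It is positive for large $\theta$. Let $\theta_*\ge0$ be the least nonnegative number such that $w_\theta\ge0$ for all $\theta\ge\theta_*$.

Suppose $\theta_*>0$, and let $S(y,z)=(y+k,z+m+\theta_*)$. For a large fixed $n$,
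\[
\sum_{i=0}^{n-1}w_{\theta_*}\circ S^i\ge n\theta_*-2\|\chi-z\|_\infty\ge1.
\]
The map $S$ is also a translation in the variables $(y,t)$. Hence there are $r,T$ such that every cylinder $B_r(y)\times[t-T-1,t-1]$ contains a point where $w_{\theta_*}\ge1/n$. By \eqref{Har}, $\inf w_{\theta_*}>0$. Since $\chi_z$ is bounded, this contradicts the minimality of $\theta_*$.

So $w_\theta\ge0$ for all $\theta\ge0$ and all $(k,m)$. Taking $\theta=0$ and $\pm(k,m)$ shows that $\chi-z$ is periodic. Taking $(k,m)=0$ shows that $\chi_z\ge0$. In this last case, we apply \eqref{chain} to $w_\theta/\theta$ and let $\theta\downarrow0$ to get
\[
\chi_z(y,z-c\tau)\le e^{C\tau}\chi_z(y,z)\qquad\text{for }\tau\ge1.
\]
The left side has mean $1$ over $\tau\in[1,1+1/|c|]$. The lower bound follows.
\end{proof}

If $|p|\le L$ and $|c(p)|\ge\nu$, we apply this to the solution in \eqref{entire} and translate in $z$. We obtain a corrector $\chi_p$ with
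\begin{equation}\label{chib}
\chi_p(0,0)=0,\qquad|\chi_p-z|\le C,\qquad C_\nu^{-1}\le\partial_z\chi_p\le C_\nu,
\end{equation}
where $C_\nu$ denotes constants that may also depend on $\nu$.

\begin{proposition}[\textbf{Uniqueness and dependence on the slope}]\label{lipp}
Let $|p|,|q|\le L$ and $|c(p)|,|c(q)|\ge\nu$. Then $\|\chi_p-\chi_q\|_\infty\le C_\nu|p-q|$. Every corrector associated with $p$ is a translate of $\chi_p$ in $z$.
\end{proposition}

\begin{proof}
Let $\chi$ be any corrector associated with $p$, and let $\delta=|p-q|$. Choose $a$ so that the periodic function $\psi(y,z)=\chi_q(y,z+a)-\chi(y,z)$ has minimum zero, attained at $(y_0,z_0)$. Put
\[
w(y,t)=\chi_q\big(y,z_0+a+q\cdot(y-y_0)+c(q)t\big)-\chi\big(y,z_0+p\cdot(y-y_0)+c(p)t\big).
\]
This is a difference of two solutions, and $w(y_0,0)=0$. By \eqref{chib} and the Lipschitz continuity of $c$,
\[
\big|w(y,t)-\psi(y,z_0+p\cdot(y-y_0)+c(p)t)\big|\le C_\nu\delta
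\quad\text{on }B_{\sqrt N+1}(y_0)\times(-2-1/\nu,0].
\]
On this cylinder $w+C_\nu\delta$ is nonnegative and solves \eqref{lin} with $|g|\le\gamma C_\nu\delta$. By \eqref{Har}, and after enlarging $C_\nu$, we have $w\le C_\nu\delta$ on $B_{\sqrt N}(y_0)\times[-1-1/\nu,-1]$. The image of this set under $(y,t)\mapsto(y,z_0+p\cdot(y-y_0)+c(p)t)$ covers the torus. Therefore $0\le\psi\le C_\nu\delta$ everywhere.

For $q=p$ this is the uniqueness statement. For $\chi=\chi_p$, evaluation at $(0,0)$ and \eqref{chib} give $|a|\le C_\nu\delta$, and the estimate follows.
\end{proof}

If $H\in C^2$, the Schauder estimates for the equation satisfied by $V_t$ show that $V\in C^2(\R^{N+1})$, hence $\chi_p\in C^2$. This completes the proof of Theorem~\ref{T2}(i).

\subsection{Homogenization for the non-pinned case}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(ii)}]
For $|p|\le L$, define $Z_p$ by $\chi_p(y,Z_p(y,t))=U(y,t)$. By \eqref{chib} and Proposition~\ref{lipp}, $|Z_p-U|\le C$ and $|Z_p-Z_q|\le C_\nu|p-q|$. Take $\Psi$ as in \eqref{huber} and $\tau=1$. Then $E_h(r)\le C_\nu(r+r^2)/R$, and \eqref{hyp} gives
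\[
U(y+\xi,t-1)\le\chi_p(y+\xi,s+p\cdot\xi)+C_\nu(1+|\xi|^2)/R.
\]
By Lemma~\ref{loc}, $U(y,t)\le\chi_p(y,s+c(p))+C_\nu/R$. The lower bound on $\partial_z\chi_p$ turns this into \eqref{con} with $\sigma=C_\nu/R$. Hence $U-\oU\le C_\nu(R+t/R)$, and we choose $R=1+\sqrt t$.
\end{proof}

\section{Homogenization for the one-dimensional case}

In this section $N=1$, and we take $L$ to be a positive integer. We may assume that $H$ is smooth. Indeed, mollifications of $H$ satisfy (H1)--(H2) with a common $\gamma$, the corresponding solutions converge locally uniformly, and so do the speeds by \eqref{plane}. An estimate depending only on $\gamma$ and $L$ therefore passes to the limit.

Fix a prime $n\ge5$; the constants $C$ do not depend on it. Put $p_j=j/n$ and $c_j=c(p_j)$ for $|j|\le J:=Ln$.

\subsection{Heuristic explanations of the exponent}

In Section~2 each time step cost a height of order one. In one dimension, solutions with different linear data cross only once. For typical $j$, a segment of slope $p_j$ and length $\sqrt n$ is $n^{-1/2}$-dense in the torus. Together, these facts force the profiles of slopes $p_j$ and $p_{j+1}$ to agree up to a phase error $n^{-1/2}$. A step of duration $\sqrt n$ should then cost only $n^{-1/2}$, while each of the $O(n)$ slopes needs a length $\sqrt n$ in the penalization. This suggests the bound $n^{3/2}+t/n$, whose minimum is of order $t^{3/5}$. We now prove it.

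\subsection{Construction of hull functions}

We replace correctors by hull functions, which may jump, as in the Frenkel--Kontorova model \cite{FIM}. To keep the single crossing property we construct them as limits of the solutions $U^{p,a}$. At pinned slopes we need the next lemma, an instance of Hirsch's principle of generic convergence \cite{Hirsch}.

\begin{lemma}\label{generic}
If $c_j=0$, there is $a\in[0,1]$ such that $U^{p_j,a}(\cdot,t)$ converges uniformly to a stationary solution as $t\to\infty$.
\end{lemma}

\begin{proof}
The function $U^{p_j,a}-p_jy$ is bounded and $n$-periodic in $y$. The $n$-periodic functions $\phi=\partial_aU^{p_j,a}>0$ and $\psi=\partial_tU^{p_j,a}$ solve the same equation \eqref{lin} with $g=0$. By the maximum principle, $M(t)=\max_y\psi/\phi$ is nonincreasing and $m(t)=\min_y\psi/\phi$ is nondecreasing.

By \eqref{Har}, every nonnegative $n$-periodic solution $w$ of this equation on $[t,t+2]$ satisfies
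\[
\max w(\cdot,t+2)\le e^\gamma\max w(\cdot,t+1)\le C_n\min w(\cdot,t+2),
\]
with $C_n$ depending only on $n,\gamma$. Applying this to $\phi$ and to $M(t)\phi-\psi$ gives
\[
M(t)-m(t+2)\le C_n^2\big(M(t)-M(t+2)\big).
\]
Thus $O=M-m$ satisfies $O(t+2)\le C_n^2(O(t)-O(t+2))$. It follows that $O(t)\le C_ae^{-\kappa t}$, with $\kappa>0$ independent of $a$.

Since $\int_0^1\phi\,da=1$, Tonelli's theorem provides $a$ with $\int_0^\infty\!\int_0^ne^{-\kappa t}\phi\,dy\,dt<\infty$. If $m(t)>0$ or $M(t)<0$ for some $t$, then $U^{p_j,a}$ is eventually monotone in time. Otherwise $|\psi|\le O\phi$ is integrable on $(0,n)\times(0,\infty)$. In both cases $U^{p_j,a}(\cdot,t)$ converges in $L^1(0,n)$. By (P2), the convergence is uniform and the limit is a stationary solution.
\end{proof}

\begin{proposition}\label{hull}
There are functions $\chi_j:\R^2\to\R$, $|j|\le J$, nondecreasing in $z$, such that $\chi_j-z$ is $\Z^2$-periodic and bounded by $C$, and each
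\[
V_j^s(y,t):=\chi_j(y,p_jy+c_jt+s),\qquad s\in\R,
\]
is an entire solution. Moreover, for $-J\le j<J$ and all $s,s'\in\R$,
\begin{equation}\label{cross}
V_{j+1}^{s'}(y_1,0)>V_j^s(y_1,0)\quad\Longrightarrow\quad V_{j+1}^{s'}(y_2,0)\ge V_j^s(y_2,0)\ \text{ for all }y_2>y_1.
\end{equation}
\end{proposition}

\begin{proof}
We construct $\chi_j$ so that for each $s$ there are numbers $a_i$ with
\begin{equation}\label{limit}
V_j^s(y,0)=\lim_{i\to\infty}U^{p_j,a_i}(y,i)\qquad\text{for all }y.
\end{equation}

If $c_j\ne0$, let $\chi_j$ be the corrector $\chi_{p_j}$. By continuity in $a$, we can choose $a_i$ with $U^{p_j,a_i}(0,i)=V_j^s(0,0)$. The sequence $U^{p_j,a_i}(\cdot,\cdot+i)$ is precompact by \eqref{plane} and (P2). By Propositions~\ref{liouville} and \ref{lipp}, each of its limits is of the form $V_j^{s'}$. The value at $(0,0)$ forces $s'=s$.

If $c_j=0$, take $a$ from Lemma~\ref{generic}, and let $[s]$ be the largest element of the discrete group $p_j\Z+\Z$ not exceeding $s$. For integers $k,m$ we have
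\[
U^{p_j,a+p_jk+m}(y,t)=U^{p_j,a}(y+k,t)+m.
\]
Hence $V_j^s:=\lim_{t\to\infty}U^{p_j,a+[s]}(\cdot,t)$ exists, is stationary, is nondecreasing in $s$, and satisfies $V_j^{s+p_jk+m}=V_j^s(\cdot+k)+m$. The function $\chi_j(y,z)=V_j^{z-p_jy}(y)$ has the required properties.

It remains to prove \eqref{cross}, which comes from Sturm's theorem on sign changes (see \cite{Angenent}). We recall the argument. Let $w=U^{p_{j+1},a'}-U^{p_j,a}$ with arbitrary $a,a'$, and suppose that $w(y_1,T)>0>w(y_2,T)$ with $y_1<y_2$. In the strip $\R\times[0,T]$, $w$ is positive far to the right and negative far to the left. The component of $\{w>0\}$ containing $(y_1,T)$ meets $\{t=0\}$: this is clear if it is unbounded, and follows from the maximum principle otherwise. The same holds for the component of $\{w<0\}$ containing $(y_2,T)$. Since $w(\cdot,0)$ is increasing, paths joining the two points to $\{t=0\}$ in these components must intersect, which is impossible. Now \eqref{cross} follows from \eqref{limit}.
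\end{proof}

Let $\Gamma_j=\{(k,jk+nm):k,m\in\Z\}$, and let $\ell_j$ be the covering radius of this lattice in the maximum norm. Put $\delta_j=\ell_j/n$. By definition,
\begin{equation}\label{dense}
\text{for all }\alpha,\beta\in\R\text{ there are }k,m\in\Z\text{ with }|k-\alpha|\le\ell_j,\quad|p_jk+m-\beta|\le\delta_j.
\end{equation}
The following bounds are proved in Appendix~C.

\begin{lemma}[\textbf{Covering radii}]\label{lattice}
We have $\sqrt n/2\le\ell_j\le n$, $\ \ell_j/2\le\ell_{j+1}\le2\ell_j$, and $\sum_{|j|\le J}\ell_j\le Cn^{3/2}$.
\end{lemma}

\begin{proposition}\label{close}
There is $C_*=C_*(\gamma)$ such that
\begin{equation}\label{nondeg}
\chi_j(y,z+4\delta_j)-\chi_j(y,z)\ge e^{-C_*\ell_j}.
\end{equation}
After translating the functions $\chi_j$, $j\ne0$, in $z$, we also have, for $-J\le j<J$,
\begin{equation}\label{near}
\chi_{j+1}(y,z-6\delta_j)\le\chi_j(y,z)\le\chi_{j+1}(y,z+6\delta_j).
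\end{equation}
\end{proposition}

\begin{proof}
Write $\ell=\ell_j\geq1$ and $\delta=\delta_j$. Fix $(y,z)$, let $s=z-p_jy$, and put $w=V_j^{s+4\delta}-V_j^s\ge0$. The periodic function $\chi_j(y,\cdot+2\delta)-\chi_j(y,\cdot)$ has mean $2\delta$, so it is at least $2\delta$ at some $z_0$. By \eqref{dense}, there are $k,m$ with $|k|\le\ell$ and $z-c_j\ell+p_jk+m\in[z_0-2\delta,z_0]$. Then
\[
w(y+k,-\ell)\ge2\delta\ge\frac1{2\ell},
\]
and \eqref{chain} gives \eqref{nondeg}.

Next, suppose that $\chi_{j+1}(y_1,z_1+\theta)>\chi_j(y_1,z_1)$ for some $y_1,z_1,\theta$. By \eqref{cross},
\[
\chi_j(y_1+r,z_1+p_jr)\le\chi_{j+1}(y_1+r,z_1+p_jr+\theta+r/n)\qquad\text{for }r>0.
\]
Given $(y,z)$, use \eqref{dense} to find $k,m$ such that $r=y+k-y_1\in[\ell,3\ell]$ and $z'=z_1+p_jr+m\in[z,z+2\delta]$. Then
\begin{equation}\label{spread}
\chi_j(y,z)\le\chi_j(y,z')\le\chi_{j+1}(y,z'+\theta+r/n)\le\chi_{j+1}(y,z+\theta+5\delta).
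\end{equation}
Let $\theta_j=\sup\{\theta:\chi_{j+1}(\cdot,\cdot+\theta)\le\chi_j\}$, which is finite. Applying \eqref{spread} with $\theta=\theta_j+\delta$, we get
\[
\chi_{j+1}(\cdot,\cdot+\theta_j-\delta)\le\chi_j\le\chi_{j+1}(\cdot,\cdot+\theta_j+6\delta).
\]
Successive translations, starting from $\chi_0$, make every $\theta_j$ zero.
\end{proof}

\subsection{Homogenization for the one-dimensional case}

\begin{proof}[Proof of Theorem~\ref{T1} for $N=1$]
With the normalization \eqref{near}, put
\[
Z_{p_j}(y,t)=\inf\{z:\chi_j(y,z)\ge U(y,t)\}.
\]
Then $|Z_{p_{j+1}}-Z_{p_j}|\le6\delta_j$ and $|Z_0-U|\le C$. By Lemma~\ref{lattice}, $|Z_{p_j}-U|\le C\sqrt n$ for all $j$.

Let $A\ge4\Lambda$ be a constant to be fixed below; until then $C$ is independent of $A$. Partition $\R$ into consecutive intervals $I_{-J},\dots,I_J$ such that $0\in I_0$, $I_{\pm J}$ are half-lines, and $|I_j|=A\ell_j$ for $|j|<J$. Let $P=p_j$ on $I_j$ and $\Psi(h)=\int_0^hP$. These data fit Lemma~\ref{dbl} with $R=n^{3/2}$ and $K=CA$.

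Let $h\in I_j$ and take $\tau=\ell_j$. The intervals adjacent to $I_j$ have length at least $A\ell_j/2$. Hence
\[
E_h(r)\le(12+A)\delta_j\quad\text{for }r<A\ell_j/2,\qquad E_h(r)\le C\sqrt n+2Lr\le Cr\quad\text{for }r\ge\ell_j.
\]
Assume \eqref{hyp}, and put $s_1=s+(13+A)\delta_j$. Note that $Z_{p_j}(y,t)<z$ implies $U(y,t)\le\chi_j(y,z)$, and that $\chi_j(y,z+r)\le\chi_j(y,z)+r+1$ for $r\ge0$. We obtain
\[
U(y+\xi,t-\tau)-\chi_j(y+\xi,s_1+p_j\xi)\le
\begin{cases}0&\text{if }|\xi|<A\ell_j/4,\\ C|\xi|&\text{if }|\xi|\ge A\ell_j/4.\end{cases}
\]
By Lemma~\ref{loc},
\[
U(y,t)\le\chi_j(y,s_1+c_j\tau)+Ce^{(\Lambda-A/8)\ell_j}.
\]
Since $\ell_j\ge1$, we can fix $A=A(\gamma,L)$ so that the last term is at most $e^{-C_*\ell_j}$. Then \eqref{nondeg} gives $Z_{p_j}(y,t)\le s_1+c_j\tau+4\delta_j$. This is \eqref{con} with $\sigma=(17+A)/n$. Therefore
\[
U-\oU\le C\big(n^{3/2}+t/n\big).
\]
By Bertrand's postulate we may choose $n$ between $5+t^{2/5}$ and $2(5+t^{2/5})$. This gives $U-\oU\le C(1+t^{3/5})$.
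\end{proof}

\section{Examples}

\begin{example}[Sharpness of Theorem~\ref{T2}]\label{easy}
For $H\equiv1$ and $u_0(x)=|x|$, the heat kernel shows that $u^\epsilon(0,t)-u(0,t)$ is a positive multiple of $\sqrt{\epsilon t}$.

For $H=\sin2\pi s$ we have $c(0)=0$, and there is no corrector at $p=0$. Indeed, a corrector would satisfy $\Delta_y\chi=\sin2\pi\chi$ for each $z$. Choose $z_0$ with $\min\chi(\cdot,z_0)=0$. By the strong maximum principle $\chi(\cdot,z_0)\equiv0$, so $0<\chi(\cdot,z)<1/2$ for $z$ slightly above $z_0$. Integrating the equation over the torus gives a contradiction.
\end{example}

We turn to Theorem~\ref{T3}. In both constructions no plane moves upward, but very flat convex wedges do. The next lemma accumulates this gain. In the rest of the section, $U$ is the solution of \eqref{E} with $U(y,0)=|y|$.

\begin{lemma}[\textbf{Iteration of wedges}]\label{wedge}
Let $n$ be even, and let $p_0,\dots,p_n\in\overline{B_1(0)}$ be an arithmetic progression with $c(p_i)=0$ for all $i$. Let $T,\eta>0$. Suppose that for $0<i<n$ and all $a,a'\in\R$, the solution with datum $\max\{p_{i-1}\cdot y+a,\ p_{i+1}\cdot y+a'\}$ is at least $p_i\cdot y+\frac12(a+a')+\eta$ at time $T$. Then
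\[
U(0,t)\ge\frac{n^2\eta}8-C(N,\gamma)\qquad\text{for }t\ge\frac{n^2T}4.
\]
\end{lemma}

\begin{proof}
By \eqref{plane} and comparison, $U\ge p_i\cdot y-C_0$ for all $i$ and all times. Put $g_i^m=2m\eta\,i(n-i)/n^2-C_0$. For $0<i<n$ and $0\le m\le n^2/4$,
\[
\tfrac12(g^m_{i-1}+g^m_{i+1})+\eta=g_i^m-\frac{2m\eta}{n^2}+\eta\ge g_i^m+\frac\eta2\ge g_i^{m+1}.
\]
Since $g^m_0=g^m_n=-C_0$, induction gives $U(y,mT)\ge p_i\cdot y+g_i^m$ for all $i$ and $m\le n^2/4$. Take $i=n/2$ and $m=n^2/4$, and use \eqref{plane} for later times.
\end{proof}

\begin{example}[The exponent $1/3$ for $N\ge2$]\label{ex2}
Fix a smooth $e:[-\frac18,\frac12]\to\R$ and $b>0$ such that $|e|,|e'|\le\frac18$, $e>0$ on $[-\frac18,\frac18]$, $e<0$ on $[\frac38,\frac12]$, and $e'\ge4b$ on these two intervals. Fix a multiple $A$ of $4$ with $A\ge1+32/b$. For $k\ge1$, put
\[
\lambda_k=\frac1{A2^kk(k+1)},\qquad
\mu(\theta)=\lambda_k\sin\Big(\frac{\pi}{2\lambda_k}\Big(\theta-\frac1{k+1}\Big)\Big)\quad\text{for }\frac1{k+1}\le\theta\le\frac1k,
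\]
and let $\mu=0$ outside $(0,1]$. Then $\mu$ is Lipschitz with compact support. For $q\in\R^N$, let $M(q)=q_2\,\mu(q_1/q_2)$ if $q_2>0$, and $M(q)=0$ otherwise. The Hamiltonian
\[
H(s,q)=\pi\sin4\pi s-M(q)\sin2\pi s
\]
is globally Lipschitz. Since it is odd in $s$, uniqueness gives $U^{p,0}(y,t)=-U^{p,0}(-y,t)$. Hence $U^{p,0}(0,t)=0$ and $c\equiv0$.

A solution with small slope looks like a staircase of steps of height $1/2$, and $M$ pushes even and odd steps in opposite directions. Inside a wedge, each step can tilt slightly and thereby select the favorable sign of $M$. We build a subsolution that does so. Fix a large $k$, and write $\lambda=\lambda_k$ and $n=2^k$.

\medskip\noindent\textbf{Step 1: one step of the staircase.}
The function $\sin^2(2\pi s)+2\lambda e(s)$ is positive on $[-\frac18,\frac38]$, and its first zero is at a point $\frac12-\delta$ with $C^{-1}\sqrt\lambda\le\delta\le C\sqrt\lambda$. Let $v$ be its square root on $[-\frac18,\frac12-\delta]$. Then $v\le2$, $v\ge\frac12$ on $[\frac18,\frac38]$, and $v^2\ge(s^2+\lambda)/C$ on $[-\frac18,\frac18]$. On $[\frac38,\frac12-\delta]$ we have $(v^2)'\le-(\frac12-s)$, so $2v^2\ge(\frac12-s)^2-\delta^2$. Consequently
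\[
\frac14\le r_0:=\int_{-\delta}^{1/2-\delta}\frac{ds}{v(s)}\le C|\log\lambda|\le Ck.
\]
Let $\phi$ be the continuous function with $\phi=-\delta$ on $(-\infty,0]$, $\phi'=v(\phi)>0$ on $(0,r_0)$, and $\phi=\frac12-\delta$ on $[r_0,\infty)$. On $(0,r_0)$ it satisfies $\phi''=\pi\sin4\pi\phi+\lambda e'(\phi)$.

Let $l\in\Z$, $\theta\in[0,1]$, $a\in\R$, and write $\langle\theta\rangle=\sqrt{1+\theta^2}\in[1,2]$. We claim that
\begin{equation}\label{kink}
\frac l2+\phi\Big(\frac{y_2+\theta y_1+\beta t-a}{\langle\theta\rangle}\Big)
\end{equation}
is a viscosity subsolution in each of the cases
\[
\text{(a)}\quad\mu(\theta)=0,\ \ \beta=-\lambda;\qquad\qquad\text{(b)}\quad(-1)^l\mu(\theta)=\lambda,\ \ \beta=b\lambda.
\]
Where the argument of $\phi$ lies in $(0,r_0)$, the required inequalities are, respectively,
\[
\langle\theta\rangle e'(\phi)+\phi'\ge0,\qquad\langle\theta\rangle e'(\phi)+(\sin2\pi\phi-b)\phi'\ge0.
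\]
If $\phi\in[\frac18,\frac38]$, they follow from $\langle\theta\rangle|e'|\le\frac14$, $\phi'\ge\frac12$ and $\sin2\pi\phi-b\ge\frac12$. Otherwise they follow from $e'\ge4b$, $0\le\phi'\le2$ and $\sin2\pi\phi\ge-2\pi\delta\ge-b$. Where the argument is $0$, there is a convex corner and no test function touches from above. At all remaining points, such a test function has vanishing first derivatives and nonnegative Laplacian, while $H=-\pi\sin4\pi\delta<0$. This proves the claim.

\medskip\noindent\textbf{Step 2: the wedge.}
Put
\[
d=10r_0,\qquad T=\frac{2d}{b\lambda},\qquad\theta_i=\frac1{k+1}+iA\lambda,\qquad p_i=\frac1d(\theta_i,1,0,\dots,0)\quad(0\le i\le n).
\]
We verify the hypothesis of Lemma~\ref{wedge} with $\eta=1$. Fix $0<i<n$ and let $X=y_2+\theta_iy_1$. Since $H$ does not depend on $y$ and $p_{i-1},p_{i+1}$ are linearly independent, a translation reduces us to the datum $(X+A\lambda|y_1|)/d$.

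Let $W_l$ be the maximum of three subsolutions \eqref{kink} with $a=a_l:=(l+1)d/2$: two of type (a) with $\theta=\theta_{i\pm1}$, and one of type (b) with $\theta=\theta_i+(-1)^l\lambda$. Define
\begin{align*}
\rho_l&=X+\lambda\max\{A|y_1|-t,\ (-1)^ly_1+bt\},\\
\rho&=X+\lambda\max\{A|y_1|-t,\ bt\}.
\end{align*}
Then $W_l=\frac l2-\delta$ where $\rho_l\le a_l$, and $W_l=\frac{l+1}2-\delta$ where $\rho_l\ge a_l+d/5$. Let $0\le t\le T$. If $(A-1)|y_1|\ge2t$, then $\rho_l=\rho$. Otherwise
\[
|\rho_l-\rho|\le\lambda|y_1|\le\frac{2\lambda T}{A-1}\le\frac d8.
\]
So $W_l$ takes its lower value where $\rho\le a_l-d/8$, and its upper value where $\rho\ge a_l+d/3$.

The relatively open sets $\Omega_l=\{-d/6<\rho-a_l<3d/8\}$ cover $\R^N\times[0,T]$. Only consecutive ones meet, and $W_l=W_{l+1}=\frac{l+1}2-\delta$ on $\Omega_l\cap\Omega_{l+1}$. Hence $W:=W_l$ on $\Omega_l$ defines a subsolution, and $|W-\rho/d|\le1$. At $t=0$ we have $\rho_l=\rho=X+A\lambda|y_1|$. Considering separately $\rho\le a_l$ and $\rho>a_l$ in $\Omega_l$, we see that $W\le\rho/d$ at $t=0$. At $t=T$,
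\[
W\ge\frac{X+b\lambda T}d-1=p_i\cdot y+1.
\]
The hypothesis of Lemma~\ref{wedge} follows by comparison.

\medskip\noindent\textbf{Step 3: conclusion.}
Since $T\le Ck^32^k$, we obtain $U(0,t)\ge4^k/8-C$ whenever $t\ge Ck^38^k$. For large $t$, take the largest such $k$. Then $2^k\ge t^{1/3}/(C\log t)$, so
\begin{equation}\label{low2}
U(0,t)\ge\frac{t^{2/3}}{C\log^2t}.
\end{equation}
\end{example}

\begin{example}[The exponent $2/5$ for $N=1$]\label{ex1}
Here the graph of the solution is held by small obstacles at the points of $\Z^2$, and it passes an obstacle when it forms a sharp enough corner there. The construction was suggested by the peeling of convex lattice polygons \cite{EHN}.

Let $f,g:\R\to[0,1]$ be smooth and $1$-periodic, with $f(\frac12)=1$, $f=0$ on $[-\frac14,\frac14]$, $g(0)=0$, and $g=1$ on $[\frac14,\frac34]$. Let $\omega:\R^2\to[0,1]$ be smooth, supported in $(-\frac12,\frac12)^2$, and equal to $1$ on $[-\frac14,\frac14]^2$. For $k\ge1$, put $\sigma_k=(9\cdot2^kk(k+1))^{-1}$. If $p=\frac1{k+1}+\sigma_kq$ with $0\le q\le9\cdot2^k$, define
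\[
H(y,s,p)=\sigma_k\bigg[2g(q)\sum_{(l,m)\in\Z^2}\omega\Big(y-l,\frac{s-m-p(y-l)}{\sigma_k}\Big)-f(q)\bigg],
\]
and let $H=0$ for $p\notin(0,1]$. At most one term of the sum is nonzero, $H$ vanishes when $q\in\Z$, and its first derivatives are bounded uniformly in $k$. Thus $H$ is globally Lipschitz and satisfies (H2). We write $\sigma=\sigma_k$ and $n=2^k$.

\medskip\noindent\textbf{Step 1: $c\le0$.}
If $p\notin(0,1]$ or $f(q)=0$, then $py$ is a supersolution. Otherwise $|p-p_*|\le\sigma/4$ for a slope $p_*$ whose parameter $q$ lies in $\Z+\frac12$. Let $S(y)=p_*y+\sigma\psi(y)$, where $\psi=y^2/2$ for $|y|\le\frac14$ and $\psi=|y|/4-1/32$ otherwise. For $|y|\le\frac14$ we have $(S-yS')/\sigma=-y^2/2$, so $H(y,S,S')\ge\sigma\ge S''$. For $|y|>\frac14$ we have $H(y,S,S')\ge0=S''$. Thus $S+1$ is a stationary supersolution above $py$. In all cases $c(p)\le0$.

\medskip\noindent\textbf{Step 2: the wedge.}
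Let $p_i=\frac1{k+1}+9i\sigma$ for $0\le i\le n$. Then $H(\cdot,\cdot,p_i)=0$, so $c(p_i)=0$. We verify the hypothesis of Lemma~\ref{wedge} with
\[
T=\frac1{9\sqrt\sigma},\qquad\eta=\frac{\sigma T}{10},
\]
for $k$ so large that $T\ge1$. Let $(y_0,s_0)$ be the vertex of the wedge. Write the solution as $s_0+p_ix+\sigma w(x,t)$, where $x=y-y_0$. Then
\[
w_t=w_{xx}+F(x,w,w_x),\qquad w(x,0)=9|x|,
\]
and we must show that $w(\cdot,T)\ge T/10$. In the coordinates $(x,w)$, the set $\Z^2$ becomes a translated lattice $\mathcal L$ of covolume $1/\sigma$. For $|q|\le9$, we have $F(x,w,q)\ge-2$, and $F=0$ if $q\in\Z$. If $q\in\Z+\frac12$, then $F=1$ unless
\begin{equation}\label{obst}
|x-x_*|<\tfrac12\quad\text{and}\quad|w-w_*-q(x-x_*)|<\tfrac12\qquad\text{for some }(x_*,w_*)\in\mathcal L.
\end{equation}
We use only these properties of $F$, which are preserved by the reflection $x\mapsto-x$.

The rectangle $Q=[-2T,2T]\times[-5T,14T]$ has area $76T^2<1/\sigma$. A nondegenerate triangle with vertices in $\mathcal L$ has area at least $1/(2\sigma)$, so it cannot lie in $Q$. Hence $\mathcal L\cap Q$ is contained in a line $\mathcal D$. After a reflection, $\mathcal D$ has a direction vector $(-\alpha,\beta)$ with $\alpha,\beta\ge0$ and $\beta+\frac{15}2\alpha=1$.

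We slide a rounded corner along $\mathcal D$. Let $\Theta\in C^1(\R)$ equal $\frac32x$ for $x\le-1$, $\frac{15}2x$ for $x\ge1$, and $\frac92x+\frac32(1+x^2)$ in between. Let $(X(t),Y(t))$ move on $\mathcal D$ with velocity $(-\alpha,\beta)$, and put
\[
W(x,t)=Y(t)+\Theta(x-X(t)).
\]
Then $W_t=\beta+\alpha\Theta'\in[\frac15,1]$, so we can choose the starting point with $W(0,0)=0$. It follows that
\begin{equation}\label{Wb}
\frac t5-\frac{15}2|x|\le W(x,t)\le t+\frac{15}2|x|\qquad\text{for }t\ge0.
\end{equation}

We claim that $\max\{9|x|,W\}$ is a subsolution for $t\le T$. Since $\pm9x$ are solutions, we only need to test $W$ at points where $W\ge9|x|$. At such points $|x|\le T$ and $0\le W\le9T$.

If $|x-X|\le1$, a test function touching $W$ from above has second derivative at least $3$, and $W_t\le1\le3+F$. If $|x-X|>1$, then locally $W=Y+q(x-X)$ with $q\in\{\frac32,\frac{15}2\}$, and it suffices to exclude \eqref{obst} for $w=W$. A point $(x_*,w_*)$ as in \eqref{obst} would belong to $Q$, hence to $\mathcal D$, and would satisfy $|x_*-X|>\frac12$. Then $\alpha>0$ and
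\[
|W-w_*-q(x-x_*)|=\Big(q+\frac\beta\alpha\Big)|x_*-X|>\frac34,
\]
a contradiction. This proves the claim. By comparison and \eqref{Wb},
\[
w(x,T)\ge\tfrac12\big(9|x|+W(x,T)\big)\ge T/10.
\]

\medskip\noindent\textbf{Step 3: conclusion.}
Lemma~\ref{wedge} gives $U(0,t)\ge2^{3k/2}/(Ck)-C$ whenever $t\ge Ck2^{5k/2}$. For large $t$, the largest such $k$ gives
\begin{equation}\label{low1}
U(0,t)\ge\frac{t^{3/5}}{C(\log t)^{8/5}}.
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $H$ from Example~\ref{ex2} or Example~\ref{ex1}, and $u_0(x)=\min\{|x|,2\Lambda\}$. Since $\oH\ge0$, $u_0$ is a supersolution of \eqref{eff}, and $u(0,1)\le0$. By Lemma~\ref{loc},
\[
U(0,1/\epsilon)-\frac{u^\epsilon(0,1)}\epsilon\le e^{\Lambda/\epsilon+1}\sup_{r\ge0}e^{-r}\Big(r-\frac{2\Lambda}\epsilon\Big)_+\le1.
\]
The theorem follows from \eqref{low2} and \eqref{low1} with $t=1/\epsilon$.
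\end{proof}

\begin{remark}\label{nolog}
In Example~\ref{ex1}, replace the intervals $[\frac1{k+1},\frac1k]$ by the single interval $[0,1]$, with $\sigma=1/(9n)$ and $n$ the largest even integer below $\epsilon^{-2/5}$. The constant $\gamma$ does not depend on $\epsilon$, and the same proof gives $u^\epsilon(0,1)-u(0,1)\ge\epsilon^{2/5}/C$. So for $N=1$ and this $\gamma$, the worst error allowed by (H1)--(H2) is exactly of order $\epsilon^{2/5}$.
\end{remark}

\appendix

\section{Localized comparison}

\begin{proof}[Proof of Lemma~\ref{loc}]
Take $t_0=0$, and let $B$ be any number larger than the supremum in the statement. The function $w=U-V$ solves \eqref{lin} with $g=0$. Put
\[
\overline w(y+\xi,t)=B\exp\big(\Lambda t+\sqrt{1+|\xi|^2}\,\big).
\]
Since $|D\overline w|\le\overline w$ and $\Delta\overline w\le(N+1)\overline w$, this is a supersolution of the same linear equation. It exceeds $w$ at $t=0$, and also for large $|\xi|$ and $t\le\tau$, because $w$ grows at most linearly. The maximum principle gives $w(y,\tau)\le Be^{\Lambda\tau+1}$.
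\end{proof}

\section{Doubling lemma}

\begin{proof}[Proof of Lemma~\ref{dbl}]
We show that, for a suitable $C_1=C_1(N,\gamma,L)$ and all $x,y,t$,
\begin{equation}\label{ind}
Z_{P(y-x)}(y,t)\le\oU(x,t)+\Psi(y-x)+C_1KR+\sigma t.
\end{equation}
The lemma follows by taking $x=y$. For $t\le R$, \eqref{ind} holds because $U(y,t)-\oU(x,t)\le L|y-x|+CR$.

Suppose that \eqref{ind} holds up to a time $t_1\ge R$, and let $t_1<t\le t_1+1$. Fix $x,y$, put $h=y-x$ and $p=P(h)$, and let $\tau$ be the time associated with $h$. Then $0\le t-\tau\le t_1$. By \eqref{cone}, there is $x'$ with $|x'-x|\le\Lambda\tau$ and
\[
\oU(x',t-\tau)+p\cdot(x-x')\le\oU(x,t)-c(p)\tau.
\]
Given $\xi$, put $h'=y+\xi-x'$ and $r=\Lambda\tau+|\xi|$, so that $|h'-h|\le r$. By convexity,
\[
\Psi(h')\le\Psi(h)+P(h')\cdot(h'-h)\le\Psi(h)+p\cdot(\xi+x-x')+r|P(h')-p|.
\]
Combining these inequalities with \eqref{ind} at $(x',y+\xi,t-\tau)$, we obtain \eqref{hyp} with
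\[
s=\oU(x,t)-c(p)\tau+\Psi(h)+C_1KR+\sigma(t-\tau).
\]
For this $s$, \eqref{con} is exactly \eqref{ind} at $(x,y,t)$. Induction completes the proof.
\end{proof}

\section{Covering radii}

\begin{proof}[Proof of Lemma~\ref{lattice}]
The lattice $\Gamma_j$ has covolume $n$ and contains $n\Z^2$, so $n\le(2\ell_j)^2$ and $\ell_j\le n$. The shear $(k,l)\mapsto(k,k+l)$ maps $\Gamma_j$ onto $\Gamma_{j+1}$. Both it and its inverse have norm $2$, which gives the second assertion.

Let $\lambda_j$ be the least maximum norm of a nonzero vector of $\Gamma_j$. By Minkowski's theorem, $\lambda_j\le\sqrt n$. Consecutive lattice lines parallel to a shortest vector are at distance at most $n/\lambda_j$. Hence
\[
\ell_j\le\frac n{2\lambda_j}+\frac{\lambda_j}2\le\frac n{\lambda_j}.
\]
An integer vector $(k,l)$ belongs to $\Gamma_j$ exactly when $l\equiv jk\pmod n$. Since $n$ is prime, a nonzero vector of norm less than $n$ does so for at most one residue $j$. There are $8r$ integer vectors of norm $r$. Therefore, summing over any $n$ consecutive values of $j$,
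\[
\sum_j\ell_j\le n\sum_{1\le r\le\sqrt n}\frac{8r}r\le8n^{3/2}.
\]
The range $|j|\le Ln$ is covered by $2L+1$ such blocks.
\end{proof}

\end{document}
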